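\documentclass[12pt]{amsart}

\usepackage{amssymb,amsfonts,amsthm,amsmath}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\GL}{GL}

\title{Linear sections of permutation orbits in every characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 05E14, 60C05; Secondary: 20F55, 13A50, 11T06, 94A60}
\keywords{Random permutation, anticoncentration, finite field, reflection group, switching lemma}

\begin{document}

\begin{abstract}
Over an arbitrary field, we bound the number of permutations of a vector with distinct coordinates that satisfy $k$ given linear equations. There are cases of equality in every characteristic. As a consequence, $k$ linear queries distinguish a random permutation of $\F_q$ from a random function with the same sum of values with advantage only $O(k^2/q)$.
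\end{abstract}

\maketitle

Let $K$ be a field and let $a=(a_1,\dotsc,a_n)\in K^n$ have distinct coordinates. Its orbit under the symmetric group $S_n$ consists of $n!$ points, all with the same coordinate sum. Call linear forms $\lambda_1,\dotsc,\lambda_k$ {\bf admissible} if they are linearly independent modulo $x_1+\dotsb+x_n$. The {\bf concentration} $c(a,k)$ is the largest fraction of the orbit on which $k$ admissible forms take prescribed values. The equations $x_i=a_i$, for $1\leq i\leq k<n$, show that
\[
  c(a,k)\geq\frac{1}{n(n-1)\dotsm(n-k+1)},
\]
and in particular $c(a,1)\geq 1/n$. Special vectors do better. One third of the orderings of $1,2,3,4$ satisfy $x_1+x_2=5$. One third of the orderings of the field $\F_5$ satisfy $x_1+x_2=2x_3$, and one fifth of the orderings of $\F_8$ satisfy $x_1+x_2+x_3+x_4=0$.

Huang, McKinnon, and Satriano \cite[Question 1.1]{HMS} asked how many points of a free orbit can lie on a hyperplane, for a representation of a finite group over any field. They treated the permutation representation over $\R$, where they proved that $c(a,1)\leq 1/\ell$ for $\ell$ the largest prime not exceeding $n$. Pawlowski \cite{Paw} then proved their conjecture that, over $\R$, the maximum of $c(a,1)$ is $1/n$ for odd $n$ and $1/(n-1)$ for even $n\geq 4$. His argument uses the ordering of $\R$ to produce an antichain in a weakening of Bruhat order. Sharper estimates for one real form with many distinct coefficients appear in \cite{DNPTV,BBDV,HPZ}, and the related problem of covering the vertices of the permutohedron by hyperplanes is studied in \cite{HK,KZ}.

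The examples above show that Pawlowski's bound fails over finite fields. For odd $n$ it also fails over $\C$. In finite abelian groups, anticoncentration estimates for sums of random subsets and permutations have been developed in connection with Graham's rearrangement problem; see \cite{NTV,KW}. There is also an elementary bound that is valid over every field. If the forms involve only $N$ of the coordinates, then revealing all but $k$ suitably chosen ones shows that the fraction in question is at most
\[
  \frac{1}{(n-N+1)\dotsm(n-N+k)}.
\]
For forms that involve all of the coordinates, however, this is only $1/k!$.

Here we treat all fields and any number of equations at once, with no assumption on the coefficients beyond admissibility. The characteristic enters only through the positions of its multiples among $1,\dotsc,n$.

The idea is easiest to see for one equation $\lambda(x)=c$ over $\C$. The orbit is cut out by fixing the elementary symmetric polynomials $e_1,\dotsc,e_n$, and $n!$ is the product of their degrees. Once a linear equation is added, one of these degrees can be left out of the B\'ezout count, and we want it to be large. The orbit of the $n$-th roots of unity shows that it cannot always be $n$. To leave out $n-1$, it is enough to know that $\lambda$ vanishes on no component of the two-dimensional cone $e_1=\dotsb=e_{n-2}=0$. Choose variables $x_i,x_j$ that have different coefficients in $\lambda$. Each component contains a nonzero point with $x_i=x_j$. The cone is smooth at that point, and by symmetry the root of the transposition $(i\,j)$ is tangent to it. Since $\lambda$ is nonzero on this root, it does not vanish on the component.

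With $k$ equations we use $k$ transpositions. In characteristic $p$ the cones acquire singularities, which we are able to locate. The outcome is our main theorem.

\begin{thm}\label{thm: main}
Let $K$ be a field of characteristic $p\geq 0$, and let $m_1>m_2>\dotsb$ be the integers in $\{1,\dotsc,n\}$ that are not divisible by $p$. If there are at least $2k$ of them, then every $a\in K^n$ with distinct coordinates satisfies
\[
  c(a,k)\leq\frac{1}{m_2m_4\dotsm m_{2k}}.
\]
\end{thm}

Since $m_{2i}\geq n-4i+1$, the theorem determines the concentration asymptotically. For $k=o(\sqrt n)$ we have $c(a,k)=(1+O(k^2/n))\,n^{-k}$, uniformly in the field and in the vector. In the following cases it gives the exact maximum.

\begin{thm}\label{thm: sharp}
Let $K$ be algebraically closed of characteristic $p\geq 0$, and let $k\geq 1$. The maximum of $c(a,k)$ over all $a\in K^n$ with distinct coordinates is
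\begin{enumerate}
\item $1/(n-1)$, if $k=1$, $n\geq 3$, and $p\nmid n(n-1)$;
\item $1/\big((n-1)(n-3)\dotsm(n-2k+1)\big)$, if $n>2k$ is even and $p$ divides none of $n,n-1,\dotsc,n-2k+1$;
\item $1/\big((n-2)(n-4)\dotsm(n-2k)\big)$, if $p>2k$ and $n>2k+1$ is a power of $p$;
\item $1/(n-3)$, if $k=1$, $p=2$, and $n\geq 8$ is a power of $2$.
\end{enumerate}
\end{thm}

We do not determine the exact maximum for every triple $(n,k,p)$. For instance, it remains open over $\C$ for general odd $n$ when $k\geq 2$.

When the coordinates of $a$ exhaust a finite field, Theorem~\ref{thm: main} becomes a statement of equidistribution. The switching lemma of cryptography \cite{BR} says that reading $k$ values distinguishes a random permutation of $\F_q$ from a random function with advantage at most $k(k-1)/(2q)$. We show that essentially the same bound holds when each query may be any linear combination of all $q$ values. The only additional information that has to be withheld is their sum.

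\begin{thm}\label{thm: switching}
Let $X$ be uniformly distributed on the vectors in $\F_q^q$ with distinct coordinates, and let $Y$ be uniformly distributed on the vectors with the same coordinate sum as $X$. Suppose an algorithm accesses its input only by evaluating at most $k$ linear forms, which it may choose adaptively. Then its acceptance probabilities on $X$ and on $Y$ differ by at most $k(2k+1)/q$, and by at most $k(k+1)/q$ if $q$ is prime.
\end{thm}

B\'ezout's theorem was first applied to these orbits in \cite{HMS}, on the curve obtained by fixing $e_1,\dotsc,e_{n-1}$. Kong and Zeng \cite{KZ} use monodromy to handle vectors for which this curve is irreducible. We free more of the symmetric functions, which makes it unnecessary to analyze the components of the curve.

Section~\ref{section: background} collects the facts that we need about varieties and reflections. In Section~\ref{section: proof} we prove a bound for any finite group with enough reflections and deduce Theorem~\ref{thm: main}. Section~\ref{section: examples} contains the proofs of Theorems~\ref{thm: sharp} and~\ref{thm: switching} and a sharp bound for signed and colored permutations.

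\section{Background}\label{section: background}

Enlarging the field can only increase $c(a,k)$. So in this section and the next we take $K$ to be algebraically closed, and we write $V=K^n$.

\subsection{Dimension and degree}

A {\bf cone} is a nonempty closed subset of $V$ that is stable under scalar multiplication. The irreducible components of a cone are cones. The degree of an irreducible closed subset of $V$ is the degree of its projective closure. We use four standard facts; see \cite[Chapter I, Sections 5 and 7]{Har}.

\begin{enumerate}
\item[(A)] Intersecting a cone with the zero set of a homogeneous polynomial of positive degree gives a cone, and the dimension drops by at most one.
\item[(B)] The common zero set of some nonconstant polynomials has dimension at most that of the common zero set of their top-degree homogeneous parts.
\item[(C)] Let $Y\subseteq V$ be closed and irreducible of dimension $r\geq 1$, and let $g$ be a polynomial that does not vanish identically on $Y$. Then every irreducible component of $Y\cap\{g=0\}$ has dimension $r-1$, and the degrees of the components add up to at most $\deg g\cdot\deg Y$.
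\item[(D)] If $Y$ is closed and irreducible and $x\in Y$, then the differentials at $x$ of the polynomials vanishing on $Y$ have a common kernel of dimension at least $\dim Y$.
\end{enumerate}

Fact (C) is B\'ezout's inequality. For (B), note that the projective closure of a component of dimension $r\geq 1$ meets the hyperplane at infinity in dimension $r-1$, and that the top-degree parts vanish on this intersection.

\subsection{Reflections and invariants}

An element $s\in\GL(V)$ is a {\bf reflection} if $s-1$ has rank one. Its fixed points form a hyperplane $H_s$, and a {\bf root} of $s$ is a vector $\alpha_s$ spanning the image of $s-1$. We do not require $s$ to be diagonalizable. Thus a transposition $(i\,j)$ is a reflection in every characteristic. Its hyperplane is $x_i=x_j$, and a root is the difference of the $i$-th and $j$-th standard basis vectors.

If a polynomial $I$ is invariant under $s$, the chain rule gives $dI_{sx}\circ s=dI_x$. When $sx=x$, this says that $dI_x$ kills the image of $s-1$. Hence
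\begin{equation}\label{eq: root is tangent}
  dI_x(\alpha_s)=0\qquad\text{for all }x\in H_s.
\end{equation}

Let $W\subseteq\GL(V)$ be a finite group. Fix homogeneous invariants $I_1,\dotsc,I_n$, of degrees $1\leq d_1\leq\dotsb\leq d_n$, whose only common zero is the origin. For $W=S_n$ we take the elementary symmetric polynomials, so that $I_t=e_t$ and $d_t=t$. Applying (A) first to any $t$ of the invariants, and then to the other $n-t$, shows that any $t$ of them define a cone of dimension exactly $n-t$. For $0\leq t\leq n$, put
\begin{align*}
  C_t&=\{x\in V\mid I_1(x)=\dotsb=I_t(x)=0\},\\
  \Sigma_t&=\{0\}\cup\{x\in C_t\mid (dI_1)_x,\dotsc,(dI_t)_x\text{ are linearly dependent}\}.
\end{align*}
Both are cones. We write
\[
  \rho(t)=n-t-\dim\Sigma_t
\]
for the codimension of $\Sigma_t$ in $C_t$.

A linear map $\lambda=(\lambda_1,\dotsc,\lambda_k)\colon V\to K^k$ is {\bf admissible for $W$} if the images of the roots of the reflections in $W$ span $K^k$. In that case $(\lambda_1,\dotsc,\lambda_i)$ is also admissible for each $i\leq k$. The roots of the transpositions span the hyperplane $x_1+\dotsb+x_n=0$. Therefore forms that are admissible in the sense of the introduction define a map that is admissible for $S_n$.

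\section{Proof of Main Theorem}\label{section: proof}

We begin by showing that an admissible subspace meets $C_t$ properly, provided that $\Sigma_t$ is small. The statement is modeled on Zak's theorem on tangencies \cite{Zak}, but the presence of reflections allows a direct proof.

\begin{lem}\label{lem: proper}
Let $\lambda\colon V\to K^k$ be admissible for $W$, and suppose that $\rho(t)\geq 2k$. Then
\[
  \dim(C_t\cap\ker\lambda)\leq n-t-k.
\]
\end{lem}

\begin{proof}
Suppose that an irreducible component $Z$ of $C_t\cap\ker\lambda$ has dimension greater than $n-t-k$. Choose reflections $s_1,\dotsc,s_k\in W$ such that $\lambda(\alpha_{s_1}),\dotsc,\lambda(\alpha_{s_k})$ form a basis of $K^k$, and let $D=H_{s_1}\cap\dotsb\cap H_{s_k}$. By (A),
\[
  \dim(Z\cap D)\geq\dim Z-k>n-t-2k\geq\dim\Sigma_t.
\]
So there is a point $x\in Z\cap D$ outside $\Sigma_t$.

Let $T$ be the common kernel of $(dI_1)_x,\dotsc,(dI_t)_x$. Since $x\notin\Sigma_t$, we have $\dim T=n-t$. Since $x\in D$, equation \eqref{eq: root is tangent} shows that $T$ contains each $\alpha_{s_i}$. Thus $\lambda$ maps $T$ onto $K^k$, and $\dim(T\cap\ker\lambda)=n-t-k$. But $I_1,\dotsc,I_t$ and $\lambda_1,\dotsc,\lambda_k$ all vanish on $Z$, so (D) gives $\dim Z\leq n-t-k$. This is a contradiction.
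\end{proof}

Next we convert these dimension bounds into a count of points. Using the lemma for one form, then for two, and so on, lets us remove the largest available degree at each stage.

\begin{prop}\label{prop: general}
Let $\lambda\colon V\to K^k$ be admissible for $W$. Let $n>t_1>\dotsb>t_k\geq 0$ be integers with $\rho(t_i)\geq 2i$ for each $i$. Then, for all $v\in V$ and $c\in K^k$,
\[
  |Wv\cap\lambda^{-1}(c)|\leq\frac{d_1\dotsm d_n}{d_{t_1+1}\dotsm d_{t_k+1}}.
\]
\end{prop}

\begin{proof}
Put $L=\lambda^{-1}(c)$, which is an affine subspace of dimension $n-k$. For $0\leq t\leq n$, define
\[
  X_t=\{x\in L\mid I_j(x)=I_j(v)\text{ for all }j\leq t\},
  \qquad
  i(t)=\#\{i\mid t_i\geq t\}.
\]
We claim that
\begin{equation}\label{eq: dimension}
  \dim X_t\leq n-t-i(t).
\end{equation}
By (B), it is enough to prove the same bound for $C_t\cap\ker\lambda$. If $i(t)=0$, it follows from $\dim C_t=n-t$. Otherwise let $i=i(t)$, so that $t\leq t_i$, and let $\lambda'=(\lambda_1,\dotsc,\lambda_i)$. By (A) and Lemma~\ref{lem: proper},
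\[
  \dim(C_t\cap\ker\lambda')\leq\dim(C_{t_i}\cap\ker\lambda')+(t_i-t)\leq n-t-i.
\]
As $\ker\lambda\subseteq\ker\lambda'$, the claim follows.

Let $u_1<\dotsb<u_{n-k}$ be the elements of $\{1,\dotsc,n\}$ other than $t_1+1,\dotsc,t_k+1$. Exactly $k-i(u_l)$ of the omitted numbers are at most $u_l$, so $l=u_l-k+i(u_l)$. Hence \eqref{eq: dimension} gives
\begin{equation}\label{eq: drop}
  \dim X_{u_l}\leq n-k-l\qquad(1\leq l\leq n-k).
\end{equation}

We now show, by descending induction on $l=n-k+1,\dotsc,1$, that every irreducible closed subset $Y\subseteq L$ of dimension $n-k-l+1$ satisfies
\begin{equation}\label{eq: induction}
  |Wv\cap Y|\leq\deg Y\cdot d_{u_l}d_{u_{l+1}}\dotsm d_{u_{n-k}}.
\end{equation}
For $l=n-k+1$, the set $Y$ is a point and the product is empty. For smaller $l$, inequality \eqref{eq: drop} shows that $Y\not\subseteq X_{u_l}$. So for some $j\leq u_l$, the polynomial $g=I_j-I_j(v)$ does not vanish identically on $Y$. This polynomial vanishes on $Wv$ and has degree at most $d_{u_l}$. By (C), the set $Wv\cap Y$ is therefore covered by irreducible closed subsets of $L$ of dimension $n-k-l$, whose degrees add up to at most $d_{u_l}\deg Y$. The inductive hypothesis, applied to each of them, yields \eqref{eq: induction}.

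The proposition is the case $l=1$ and $Y=L$.
\end{proof}

It remains to estimate $\rho(t)$ for the symmetric group. We eliminate the leading term between a polynomial and its derivative, a device familiar from R\'edei's work on lacunary polynomials \cite{Red}.

\begin{lem}\label{lem: lacunary}
Let $x\in K^n$ satisfy $e_1(x)=\dotsb=e_t(x)=0$. If $e_m(x)\neq 0$ for some $m\geq 1$ not divisible by $p$, then the coordinates of $x$ take at least $t+1$ distinct values.
\end{lem}

\begin{proof}
Let $F(z)=\prod_{i=1}^n(z-x_i)$, and consider
\[
  G(z)=nF(z)-zF'(z)=\sum_{m=t+1}^{n}(-1)^m\,m\,e_m(x)\,z^{n-m}.
\]
By hypothesis $G$ is nonzero, and its degree is at most $n-t-1$. A root of $F$ of multiplicity $\mu$ is a root of $G$ of multiplicity at least $\mu-1$. If $F$ has $r$ distinct roots, summing over them gives $n-r\leq n-t-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: main}]
Take $W=S_n$ and $I_j=e_j$. We have
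\[
  \frac{\partial e_j}{\partial x_i}=\sum_{h=0}^{j-1}(-x_i)^h\,e_{j-1-h},
\]
where $e_0=1$. At a point $x\in C_t$, and for $j\leq t$, this reduces to
\begin{equation}\label{eq: Vandermonde}
  \frac{\partial e_j}{\partial x_i}(x)=(-x_i)^{j-1}.
\end{equation}
By the Vandermonde determinant, the differentials of $e_1,\dotsc,e_t$ are independent at $x$ as soon as $x$ has $t$ distinct coordinates. Lemma~\ref{lem: lacunary} now shows that $\Sigma_t$ lies in the cone defined by $e_1,\dotsc,e_t$ and all the $e_m$ with $m>t$ and $p\nmid m$. Consequently,
\begin{equation}\label{eq: rho}
  \rho(t)\geq\#\{m\mid t<m\leq n,\ p\nmid m\}.
\end{equation}

Set $t_i=m_{2i}-1$ for $1\leq i\leq k$. Then $\rho(t_i)\geq 2i$ by \eqref{eq: rho}, and $d_{t_i+1}=m_{2i}$. By Proposition~\ref{prop: general}, any $k$ admissible forms take prescribed values at no more than $n!/(m_2m_4\dotsm m_{2k})$ of the $n!$ points in the orbit of $a$.
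\end{proof}

For $k=1$, the proof frees the last two, three, or four coefficients of $\prod_i(z-a_i)$. Two suffice when $p\nmid n(n-1)$, and four are used only when $p=2$ and $n$ is even. Much the same division into cases occurs in the work of Bank, Bary-Soroker, and Rosenzweig \cite{BBR} on the Galois groups of such families of polynomials.

\section{Examples}\label{section: examples}

\subsection{Roots of unity and opposite pairs}

Suppose that $p$ divides none of the integers $n,n-1,\dotsc,n-2k+1$, as is the case if $p=0$. Then $p\neq 2$ and $m_{2i}=n-2i+1$ for $i\leq k$, so
\begin{equation}\label{eq: tame}
  c(a,k)\leq\frac{1}{(n-1)(n-3)\dotsm(n-2k+1)}.
\end{equation}
For $K=\R$, $k=1$, and $n$ even, this recovers the theorem of Pawlowski \cite{Paw}.

Let $k=1$ and $n\geq 3$. Choose a primitive $n$-th root of unity $\zeta$, and take $a=(1,\zeta,\dotsc,\zeta^{n-1})$. The form $x_2-\zeta x_1$ is admissible. Whatever the value of $x_1$, exactly one of the other $n-1$ values makes this form vanish. This proves part (1) of Theorem~\ref{thm: sharp}. In particular, the answer to the hyperplane question over $\C$ is $n(n-2)!$ points for every $n\geq 3$, with no dependence on parity.

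Now let $n>2k$ be even, and take $a=(b_1,-b_1,\dotsc,b_{n/2},-b_{n/2})$ with distinct coordinates. The forms $x_{2i-1}+x_{2i}$, for $1\leq i\leq k$, are admissible. Reveal the coordinates of a random permutation of $a$ in order. If the first $i-1$ forms vanish, then the unused values are closed under negation, so the $i$-th form vanishes with probability $1/(n-2i+1)$. Thus equality holds in \eqref{eq: tame}, which proves part (2).

When $k=n/2-1$, the points counted here are those in the $(-1)$-eigenspace of a fixed-point-free involution. There are $2\cdot 4\dotsm n$ of them. This is the product of the even degrees of $S_n$, in agreement with Springer's description of the centralizer of a regular element \cite{Spr}.

\subsection{Orderings of a finite field}

Let $n=q$ be a power of $p$, and let $a$ list the elements of $\F_q$. Then $q-m_l$ is the $l$-th positive integer not divisible by $p$. Hence
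\begin{equation}\label{eq: finite field}
  q-m_{2i}\leq 4i-1,\qquad\text{and}\qquad q-m_{2i}=2i\ \text{ if }2i<p.
\end{equation}

Suppose that $p$ is odd and $2k+1<q$. Consider the equations
\[
  x_{2i-1}+x_{2i}=2x_q\qquad(1\leq i\leq k).
\]
The corresponding forms are linearly independent and do not involve $x_{q-1}$, so they are admissible. Once $x_q$ has been chosen, the involution $y\mapsto 2x_q-y$ divides the remaining $q-1$ values into pairs. Arguing as for opposite pairs, we find that
\begin{equation}\label{eq: odd lower}
  c(a,k)\geq\frac{1}{(q-2)(q-4)\dotsm(q-2k)}.
\end{equation}
If $2k<p$, this matches Theorem~\ref{thm: main} by \eqref{eq: finite field}. This proves part (3) of Theorem~\ref{thm: sharp}. In particular, when $a$ lists a prime field $\F_p$, we know $c(a,k)$ exactly for every $k<(p-1)/2$.

Suppose instead that $p=2$ and $q\geq 8$. The form $x_1+x_2+x_3+x_4$ is admissible. The sum of three distinct elements of $\F_q$ differs from each of them, so the form vanishes with probability $1/(q-3)$. Since $m_2=q-3$, this proves part (4) and completes the proof of Theorem~\ref{thm: sharp}.

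These bounds apply to permutation polynomials. Each function $\F_q\to\F_q$ is represented by a unique polynomial of degree less than $q$. Its coefficients are independent linear forms in the values of the function, and the coefficient of $z^{q-1}$ is minus their sum. Therefore, for $2k\leq q-q/p$, at most $q!/(m_2m_4\dotsm m_{2k})$ permutation polynomials satisfy $k$ given independent affine conditions on the other coefficients. Asymptotic formulas for the special case in which specified coefficients vanish were obtained by Konyagin and Pappalardi \cite{KP}, under further hypotheses.

\subsection{Linear queries to a random permutation}

We pass from point probabilities to adaptive algorithms by comparing transcripts, as in Patarin's method \cite{Pat}.

\begin{proof}[Proof of Theorem~\ref{thm: switching}]
We may assume that the asserted bound is less than $1$. If $k(2k+1)<q$, then $2k\leq q/2$. If $q$ is prime and $k(k+1)<q$, then $2k\leq q-1$. In either case $m_{2k}$ is defined, and we put $M=m_2m_4\dotsm m_{2k}$.

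By fixing its random choices, we may assume that the algorithm is deterministic. If a query lies in the span of the coordinate sum and the earlier queries, then its answer is already known and the query can be omitted. After adding queries if necessary, we may therefore assume that every run evaluates exactly $k$ forms and that these forms are admissible.

A sequence of answers $c\in\F_q^k$ determines the sequence of queries $\lambda^c\colon\F_q^q\to\F_q^k$. An input $x$ produces the answers $c$ if and only if $\lambda^c(x)=c$. This happens with probability exactly $q^{-k}$ for $Y$, and with probability at most $1/M$ for $X$ by Theorem~\ref{thm: main}. Thus every set $E$ of answer sequences satisfies $\Pr_Y(E)\geq Mq^{-k}\Pr_X(E)$, and so
\[
  \Pr\nolimits_X(E)-\Pr\nolimits_Y(E)
  \leq 1-\prod_{i=1}^k\frac{m_{2i}}{q}
  \leq\sum_{i=1}^k\frac{q-m_{2i}}{q}.
\]
By \eqref{eq: finite field}, the last sum is at most $k(2k+1)/q$, and it equals $k(k+1)/q$ if $q$ is prime. Apply this to the set of accepting sequences and to its complement.
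\end{proof}

For $2\leq k\leq\sqrt q$, the order of magnitude $k^2/q$ is best possible. Indeed, reading $k$ coordinates and looking for a repeated value already gives the advantage $1-\prod_{i<k}(1-i/q)$.

\subsection{Signed and colored permutations}

Let $K$ be algebraically closed, and let $r\geq 2$ be an integer not divisible by $p$. The group $W=G(r,1,n)$, of order $r^nn!$, permutes the coordinates and multiplies them by $r$-th roots of unity. For $r=2$ it is the group of signed permutations. Its roots span $V$, so every surjective $\lambda$ is admissible.

Put $y_i=x_i^r$, and use the invariants $I_j=e_j(y)$, of degrees $d_j=rj$. By \eqref{eq: Vandermonde}, at a point of $C_t$ we have
\[
  \frac{\partial I_j}{\partial x_i}=r\,x_i^{r-1}(-y_i)^{j-1}\qquad(j\leq t).
\]
These differentials are independent whenever the $y_i$ take at least $t$ distinct nonzero values. Lemma~\ref{lem: lacunary} provides $t+1$ distinct values, at most one of which is zero. So \eqref{eq: rho} holds for this group as well. Provided that $m_{2k}$ is defined, Proposition~\ref{prop: general} shows that an affine subspace of codimension $k$ contains at most the fraction
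\[
  \frac{1}{r^k\,m_2m_4\dotsm m_{2k}}
\]
of a free $W$-orbit.

This is sharp under the hypotheses of part (2) of Theorem~\ref{thm: sharp}. Let $\eta$ be a primitive $2r$-th root of unity, and take $v=(b_1,\eta b_1,\dotsc,b_{n/2},\eta b_{n/2})$, where the $r$-th powers of the coordinates are distinct. Impose the equations $x_{2i}=\eta x_{2i-1}$ for $1\leq i\leq k$. Given the first $i-1$ of them, the $i$-th holds for exactly one of the $r(n-2i+1)$ possible values of $x_{2i}$.

\bigskip

Two gaps seem worth recording. When $2k>p$, the singularities of the cones $C_t$ keep Theorem~\ref{thm: main} from matching \eqref{eq: odd lower}, and we do not know whether \eqref{eq: odd lower} is still an equality. Also, our method gains nothing from equations beyond the first $n/2$. Over $\C$, for each divisor $r\geq 2$ of $n$, an eigenspace of a regular element of order $r$ has dimension $n/r$ and can contain $r^{n/r}(n/r)!$ points of a free $S_n$-orbit. Theorem~\ref{thm: main} implies that no subspace of this dimension contains more when $r=2$. It would be interesting to know whether the same holds for every $r$.

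\end{document}
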